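# The ε-Capacity Region of Mixed Multiple-Access and Interference Channels Without Channel State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixed channel is a memoryless channel whose law is drawn once and kept for the whole codeword. We determine the ε-capacity region of the $K$-user mixed multiple-access channel (MAC) without channel state information (CSI), for finite alphabets, additive costs, an arbitrary mixing measure, and every $\varepsilon\in[0,1)$. This settles a problem left open by Han and Yagi. The region consists of the rates at which a single time-shared product input has outage probability at most $\varepsilon$. It is a special case of an exact result for a class of mixed interference networks, in which superposition coding with a channel-independent split and joint decoding is optimal. We also characterize the achievable error probabilities of the individual receivers. Finally, we find the ε-capacity region of the two-user slow-fading Gaussian interference channel to within 10 bits per user, for every fading law.

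## I. Introduction

On a slowly fading link, some realizations of the channel cannot support the chosen rates. One therefore asks for the *ε-capacity region*, the set of rates achievable with average error probability at most $\varepsilon$. Han [1] gave information-spectrum formulas for general MACs and studied mixed MACs. Yagi, Han, and Nomura [2] found the ε-capacity of single-user mixed channels with an arbitrary mixing measure.

The closest work is that of Han and Yagi. In [3] they treat the mixed Gaussian MAC. In [4] they consider finite alphabets, additive costs, and an arbitrary mixing measure, and prove an outer bound in which every component channel may use its own input. This bound is tight when the encoders know the component and there are countably many components. Without CSI it can be strictly loose, and [4] leaves the region for $0<\varepsilon<1$ open. The difficulty is that the strong converse for the MAC [5], [6] extracts an input distribution from the well-decoded message pairs, and these depend on the component.

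Our achievability scheme for interference networks draws on the method of Akçaba and Bölcskei [7] for the diversity-multiplexing tradeoff of fading interference channels (ICs). They fix a Han–Kobayashi [8] split independently of the channel, decode jointly, disregard errors that affect only the interferer, and assign one outage event to each remaining error type. The error probability then has the same SNR exponent as the outage probability. We show that for a broad class of channels, this construction yields the optimal limiting error probability itself. Multi-level splits are due to Raja, Prabhakaran, and Viswanath [9], who studied compound ICs with vanishing error; see also [10]. The main new step is the converse, which extracts one input and one split from an arbitrary code *before* the channel state is considered. Our results are the following.

- We give the exact ε-capacity region of the $K$-user mixed MAC without CSI (Corollary 1), and of a class of mixed interference networks that includes the slow-fading linear deterministic IC (Theorem 3).
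- We prove a finite-blocklength converse that is uniform over all mixing measures (Theorem 2).
- We characterize the achievable error probabilities of the individual receivers, whose maximum is the metric of [7]. Here the outage formula must be modified by a private randomization at each transmitter (Theorem 4).
- We approximate the ε-capacity region of the slow-fading Gaussian IC to within a universal constant (Theorem 5).

*Notation.* Logarithms are to base 2, $(t)^+=\max(t,0)$, and $[K]=\{1,\dots,K\}$. Operations on vectors are componentwise. The symbol $\hat I$ denotes empirical conditional mutual information.

*System model.* There are $K$ transmitters with finite input alphabets $\mathcal X_k$ and $J$ receivers with finite output alphabets $\mathcal Y_j$. A state $\Theta$ is drawn once from an arbitrary probability measure $w$. Given $\Theta=\theta$, the channel is memoryless, and its marginal at receiver $j$ is $W_{\theta,j}(y|x)$, where $x=(x_1,\dots,x_K)$. All dependence on $\theta$ is measurable.

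Transmitter $k$ does not know $\Theta$. It maps a message $M_k$, uniform over $N_k$ values, to a codeword of length $n$. The messages and the state are independent. Every codeword satisfies $\sum_t b_k(x_{kt})\le n\Gamma_k$, where $b_k$ is a cost function and $\Gamma_k\ge\min b_k$. Receiver $j$ wants the messages indexed by a nonempty set $\mathcal D_j\subseteq[K]$.

For each $k$ we are given *layer maps* $s_{k,0},\dots,s_{k,L}$ on $\mathcal X_k$. The map $s_{k,0}$ is constant, $s_{k,L}$ is the identity, and $s_{k,\ell-1}$ is a function of $s_{k,\ell}$. Repetitions are allowed. For $a\in\{0,\dots,L\}^K$, write $s_a(x)=(s_{k,a_k}(x_k))_k$. We assume that for each $(j,\theta)$ there is a vector $m=m(j,\theta)$, with $m_k=L$ exactly when $k\in\mathcal D_j$, such that:

- **(A1)** $W_{\theta,j}(y|x)$ depends on $x$ only through $s_m(x)$.
- **(A2)** Whenever $W_{\theta,j}(y|x)>0$, the value $s_m(x)$ is determined by $\theta$, $y$, and $(x_k)_{k\in\mathcal D_j}$.

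*Every mixed MAC is of this form:* take $J=L=1$ and $\mathcal D_1=[K]$, so that both assumptions are vacuous. The model also contains the deterministic IC of El Gamal and Costa [11]. It further contains the two-user linear deterministic IC [12] with arbitrarily distributed link strengths. In that case, for inputs of $q$ bits, $L=q+1$ and $s_{k,\ell}$ returns the $\min(\ell,q)$ most significant bits.

*Performance metric.* Let $\mathcal E_j$ be the event that receiver $j$ gets a wanted message wrong, and let $P_e=\mathbb P[\bigcup_j\mathcal E_j]$. Probabilities are averaged over the messages, the state, and the noise. A code sequence *has rates* $R=(R_1,\dots,R_K)\ge0$ if $\liminf n^{-1}\log N_k\ge R_k$ for every $k$. The region $\mathcal C(\varepsilon)$ consists of the $R$ for which some such sequence has $\limsup P_e\le\varepsilon$.

In Sections II–IV, the achievability proofs use decoders that do not know $\Theta$, while the converses allow decoders that do. The results therefore hold with or without receive CSI.

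## II. Achievable Error Probability of Fixed-Split Superposition Schemes

**Definition 1.** A *strategy with rates $R$* consists of:

- independent finite random variables $Q,V_1,\dots,V_K$;
- conditionally independent inputs $X_k\sim P_k(\cdot|Q,V_k)$, with $\mathbb E[b_k(X_k)|V_k=v_k]\le\Gamma_k$ for all $v_k$;
- for each $k$ and $v_k$, a *profile* $0=c_k(0;v_k)\le\dots\le c_k(L;v_k)=R_k$.

The time-sharing variable $Q$ changes from letter to letter, whereas $V=(V_1,\dots,V_K)$ is fixed during a block. The number $c_k(\ell;v_k)$ is the rate carried by the first $\ell$ layers.

**Definition 2.** Let $m=m(j,\theta)$. A *cut* is a vector $a\le m$ with $a_k<L$ for some $k\in\mathcal D_j$. For $\delta\ge0$, the outage set $\mathcal O_j^\delta$ consists of the pairs $(\theta,v)$ for which some cut satisfies

$$
\rho(a)\triangleq\sum_k\big[c_k(m_k;v_k)-c_k(a_k;v_k)\big]\;>\;I_\theta\big(X;Y_j\,\big|\,s_a(X),Q,V=v\big)+\delta. \tag{1}
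$$

As in [7], errors confined to unwanted messages have no outage event.

To *truncate a profile by* $\Delta$ means to replace $R_k$ by $R_k'=(R_k-\Delta)^+$ and $c_k$ by $c_k'=\min(c_k,R_k')$. Truncation increases no increment of $c_k$. Moreover,

$$
c_k'(\ell)<R_k'\quad\Longrightarrow\quad R_k'-c_k'(\ell)=R_k-c_k(\ell)-\Delta. \tag{2}
$$

**Theorem 1.** Fix a strategy with rates $R$ and a number $\delta>0$. Suppose that $V_k$ is constant whenever $R_k\le2\delta$. Then there is a code sequence with rates $(R-2\delta)^+/(1+\delta)$ such that, for every $\mathcal J\subseteq[J]$,

$$
\limsup_{n\to\infty}\mathbb P\Big[\bigcup_{j\in\mathcal J}\mathcal E_j\Big]\le\mathbb P\Big[(\Theta,V)\in\bigcup_{j\in\mathcal J}\mathcal O_j^\delta\Big].
$$

*Proof.* Truncate all profiles by $2\delta$, and mark the resulting quantities with a prime. We ignore the costs until the last paragraph.

*Codebooks.* Draw $q^n$ i.i.d. according to the law of $Q$. For each $k$ and each value $v_k$, generate an independent tree of depth $L$. A node at depth $\ell-1$ has $\lceil2^{n[c_k'(\ell;v_k)-c_k'(\ell-1;v_k)]}\rceil$ children. Each child carries a sequence drawn letter by letter from the law of $s_{k,\ell}(X_k)$ given $(s_{k,\ell-1}(X_k),Q,V_k=v_k)$, conditioned on its parent's sequence and on $q^n$.

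Assign $\lfloor2^{nR_k'}\rfloor$ messages to distinct leaves, so that the fraction of messages in tree $v_k$ tends to $\mathbb P[V_k=v_k]$. This is possible because $R_k'>0$ whenever there are several trees.

*Decoder.* A *candidate* at receiver $j$ consists of trees $\tilde v$, depths $\tilde m$ with $\tilde m_k=L$ exactly for $k\in\mathcal D_j$, and a node of depth $\tilde m_k$ in each tree $\tilde v_k$. Let $\tilde S_a$ be the sequences of its ancestors at depths $a$. Compute $\rho'(a)$ from $(\tilde v,\tilde m)$ as in (1). The candidate *passes* if

$$
\hat I(\tilde S_{\tilde m};Y_j\,|\,\tilde S_a,Q)>\rho'(a)+\delta/2 \tag{3}
$$

for every $a\le\tilde m$ such that $c_k'(a_k;\tilde v_k)<R_k'$ for some $k\in\mathcal D_j$. If some candidates pass and all of them agree on the wanted leaves, the receiver outputs the corresponding messages. Otherwise it declares an error. This rule does not use $\theta$.

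*The transmitted candidate.* Suppose that the messages lie in the trees $v$ and that $(\theta,v)\notin\mathcal O_j^\delta$. Consider the transmitted nodes at depths $m(j,\theta)$. Every tested $a$ is a cut, and (2) gives $\rho'(a)\le\rho(a)-2\delta$. Hence $\rho'(a)$ is at least $\delta$ below the mutual information in (1). By (A1) and the law of large numbers, the left side of (3) converges to that mutual information. This candidate therefore passes with probability tending to one.

*Wrong candidates.* Consider a candidate with a wrong leaf for some $k\in\mathcal D_j$. For each user $i$, let $a_i$ be the depth of the last node it shares with the transmitted path, with $a_i=0$ if the trees differ. For the user $k$ just named, either a branching occurs below depth $a_k$ or there are several trees. In both cases $c_k'(a_k;\tilde v_k)<R_k'$, so $a$ is tested.

Given $(\tilde S_a,q^n)$, the sequence $\tilde S_{\tilde m}$ is generated memorylessly and independently of the output. By the method of types [13], (3) holds with probability at most $\mathrm{poly}(n)\,2^{-n(\rho'(a)+\delta/2)}$. For each of the finitely many triples $(\tilde v,\tilde m,a)$, there are at most $2^{KL+n\rho'(a)}$ such candidates. The probability that any of them passes thus tends to zero.

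By dominated convergence, the ensemble average of $\sum_j\mathbb P[\mathcal E_j,\ (\Theta,V)\notin\mathcal O_j^\delta]$ tends to zero, where $V$ now denotes the trees of the transmitted messages.

*Costs.* Append $\lceil\delta n\rceil$ cheapest letters to each codeword. The transmitted codeword then violates its constraint with vanishing probability. This follows from the law of large numbers if $\Gamma_k>\min b_k$; otherwise only cheapest letters are ever used. Replace each violating codeword by a word of cheapest letters, and select a code that is no worse than the ensemble average. ∎

*Discussion.* For the MAC, this is the familiar inner bound with an input common to all states, and we claim no novelty for it. The question is whether a code can do better by serving different states with different parts of its codebooks.

## III. Outer Bound

### A. Partitioning the codebooks

We partition each codebook using two lemmas, neither of which refers to the channel. The first is a form of information-spectrum slicing [14].

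**Lemma 1.** Let $M$ be uniform over at least $2^{nR}$ values. Let $U_0,\dots,U_L=M$ be functions of $M$, with $U_0$ constant and each $U_{\ell-1}$ a function of $U_\ell$. Write $p(U_\ell)$ for the probability of the realized value, and set

$$
c(\ell)=\min\Big\{\tfrac1n\lfloor-\log p(U_\ell)\rfloor,\,R\Big\}\quad(\ell<L),\qquad c(L)=R.
$$

Then $c$ is a profile, it takes at most $(nR+2)^L$ values, and for $a\le m$,

$$
p(U_m)\le2\cdot2^{-n[c(m)-c(a)]}\,p(U_a). \tag{4}
$$

*Proof.* The numbers $\iota_\ell=-n^{-1}\log p(U_\ell)$ are nondecreasing, with $\iota_0=0$ and $\iota_L\ge R$. Each $c(\ell)$ takes at most $nR+2$ values and satisfies

$$
\min(\iota_\ell,R)-1/n\le c(\ell)\le\min(\iota_\ell,R).
$$

The map $t\mapsto\min(t,R)$ is nondecreasing and 1-Lipschitz. Hence $c(m)-c(a)\le\iota_m-\iota_a+1/n$, which is (4). ∎

The second is the pinning, or correlation rounding, lemma of [15], [16]. It is related to the wringing technique of [5], [6]. Unlike wringing, we will apply it to each codebook separately.

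**Lemma 2.** Let $(X_1,\dots,X_n)$ be a random sequence over a finite alphabet $\mathcal X$, let $Z$ be a finite random variable, and let $p\ge1$ be an integer. There is a set $F\subseteq[n]$ with $|F|<p$ such that

$$
\frac1{n^2}\sum_{t,t'}I(X_t;X_{t'}\,|\,X_F,Z)\le\frac{\log|\mathcal X|}{p}.
$$

*Proof.* Let $T,T_1,\dots,T_p$ be uniform on $[n]$, independent of each other and of everything else. Put

$$
H_i=H(X_T\,|\,X_{T_1},\dots,X_{T_i},Z,T,T_1,\dots,T_p).
$$

Since $H_0-H_p\le\log|\mathcal X|$, some $i<p$ has $H_i-H_{i+1}\le\log|\mathcal X|/p$. This difference is the mean of the left side of the claim over $F=\{T_1,\dots,T_i\}$. Some realization of $F$ is no larger than the mean. ∎

### B. Every code induces a strategy

**Theorem 2.** Let $\delta=n^{-1/8}$, and let $n$ exceed a threshold that depends only on the alphabet sizes, $K$, $L$, and an upper bound on the rates. For every code with $N_k\ge2^{nR_k}$ for all $k$, there is a strategy with rates $R$ such that, for every $\mathcal J\subseteq[J]$,

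$$
\mathbb P\Big[\bigcup_{j\in\mathcal J}\mathcal E_j\Big]\ge\mathbb P\Big[(\Theta,V)\in\bigcup_{j\in\mathcal J}\mathcal O_j^\delta\Big]-\delta. \tag{5}
$$

*Proof.* *The strategy.* For $\ell<L$, let $U_{k,\ell}$ be the sequence obtained by applying $s_{k,\ell}$ to each letter of the transmitted codeword. Let $U_{k,L}=M_k$. Lemma 1 gives a profile $c_k$ that is a function of $M_k$.

Apply Lemma 2 to codeword $k$, with $Z=c_k$ and $p=\lceil n^{6/7}\rceil$, to obtain a set $F_k$. Define

$$
V_k=\big(c_k,\,(X_{kt})_{t\in F_k}\big).
$$

The $V_k$ are independent, since each is a function of its own message. The set $\mathcal V$ of values of $V$ satisfies $\log|\mathcal V|=O(n^{6/7})$.

Let $Q$ be uniform on $[n]$, and let $P_k(\cdot|t,v_k)$ be the law of $X_{kt}$ given $V_k=v_k$. Every codeword meets its cost constraint, so this is a strategy.

Write $X_t=(X_{1t},\dots,X_{Kt})$ and

$$
\kappa(v)=\frac1{n^2}\sum_{t,t'}I(X_t;X_{t'}\,|\,V=v).
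$$

Given $V=v$, the $K$ codewords are independent. The mutual information therefore adds over the users, and Lemma 2 gives

$$
\mathbb E\,\kappa(V)\le\frac1p\sum_k\log|\mathcal X_k|=O(n^{-6/7}). \tag{6}
$$

*An information density.* Fix $(\theta,v)$ in the union in (5). Choose the first receiver $j\in\mathcal J$ and cut $a$, in some fixed order, that satisfy (1). Abbreviate $W=W_{\theta,j}$, $\mathcal Y=\mathcal Y_j$, and $\rho=\rho(a)$. Let $I$ be the mutual information in (1), so that $\rho>I+\delta$.

Let $\bar W_t(y|s)$ be the law of the $t$th output $Y_t$ given $s_a(X_t)=s$, $V=v$, and $\Theta=\theta$. Define it arbitrarily where the condition has probability zero. Put

$$
\tilde W_t=\Big(1-\frac1n\Big)\bar W_t+\frac1{n|\mathcal Y|},\qquad
Z_t=\log\frac{W(Y_t|X_t)}{\tilde W_t(Y_t|s_a(X_t))}.
$$

Let $\mathcal A$ be the event $\sum_tZ_t\le n(\rho-\delta/2)$. We show that correct decoding is unlikely on $\mathcal A$, and that $\mathcal A$ is likely.

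*Correct decoding on $\mathcal A$.* This step follows the pattern of the Verdú–Han bound [17]. Let $U_m=(U_{k,m_k})_k$, and define $U_a$ in the same way.

A receiver that decodes correctly can re-encode its wanted messages and, by (A2), recover $U_m$. So there is a map $\psi$ such that correct decoding implies $\psi(Y^n)=U_m$ almost surely. By (A1), the law of $Y^n$ given all messages is a function $W^n(\cdot|U_m)$ of $U_m$ alone.

Suppose that $U_m=u$ is compatible with $V=v$, and let $u_a$ be the corresponding value of $U_a$. Applying (4) to each user gives

$$
\mathbb P[U_m=u]\le2^{K-n\rho}\,\mathbb P[U_a=u_a].
$$

On $\mathcal A$ we also have $W^n(y|u)\le2^{n(\rho-\delta/2)}\tilde W^n(y|u_a)$, where $\tilde W^n$ is the product of the $\tilde W_t$. For each $y$, only $u=\psi(y)$ contributes to correct decoding. Hence

$$
\mathbb P[V=v,\ \mathcal A,\ \mathcal E_j^c\,|\,\Theta=\theta]
\le2^{K-n\delta/2}\sum_{u_a}\mathbb P[U_a=u_a]\sum_y\tilde W^n(y|u_a)
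=2^{K-n\delta/2}. \tag{7}
$$

*Probability of $\mathcal A$.* In this step we condition on $(\Theta,V)=(\theta,v)$. Since $\tilde W_t\ge(1-1/n)\bar W_t$,

$$
\mathbb E\sum_tZ_t\le nI+n\log\frac n{n-1}\le nI+2.
$$

Let $B=\log(n|\mathcal Y|)$. The function $g_t(x)=\mathbb E[Z_t|X_t=x]$ is a relative entropy and takes values in $[0,B]$. Furthermore, $Z_t^2\le\log^2W(Y_t|X_t)+B^2$, and $r\log^2r\le2$ for $0\le r\le1$. Thus $\mathbb E[Z_t^2|X_t]\le2|\mathcal Y|+B^2$.

The covariance of $g_t(X_t)$ and $g_{t'}(X_{t'})$ is at most $B^2$ times the total variation distance between the law of $(X_t,X_{t'})$ and the product of its marginals. By Pinsker's inequality, it is at most $B^2\sqrt{I(X_t;X_{t'}|V=v)}$.

The outputs are independent given the inputs. The law of total variance and Jensen's inequality now give

$$
\operatorname{Var}\sum_tZ_t\le n(2|\mathcal Y|+B^2)+n^2B^2\sqrt{\kappa(v)}.
$$

Outside $\mathcal A$, the sum exceeds its mean by at least $n\delta/2-2\ge n\delta/4$. By Chebyshev's inequality,

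$$
\mathbb P[\mathcal A^c\,|\,\theta,v]\le\frac{16}{\delta^2}\Big(\frac{2|\mathcal Y|+B^2}{n}+B^2\sqrt{\kappa(v)}\Big). \tag{8}
$$

*Averaging.* With $|\mathcal Y|$ replaced by $\max_j|\mathcal Y_j|$, the right sides of (7) and (8) do not depend on $\theta$, $j$, or $a$. Sum (7) over $v$, average (8) over $V$ using (6), and integrate both over $\theta$. The probability that $(\Theta,V)$ lies in the union in (5) while all receivers in $\mathcal J$ decode correctly is then at most

$$
|\mathcal V|\,2^{K-n^{7/8}/2}+O\big(n^{1/4-3/7}\log^2n\big).
$$

Since $6/7<7/8$ and $3/7-1/4>1/8$, this is below $\delta$ for large $n$. ∎

*Remark 1.* No union bound over states occurs in the proof. This is why the mixing measure can be arbitrary.

## IV. Optimality of the Outage Probability

### A. Joint error probability

Let $\mathcal P$ be the compact set of product input laws $P=P_1\times\dots\times P_K$. Call a probability measure $\mu$ on $\mathcal P$ *admissible* if $\int\mathbb E_P[b_k(X_k)]\,d\mu(P)\le\Gamma_k$ for all $k$. Such a measure describes time sharing.

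For profiles $c=(c_1,\dots,c_K)$, let $\mathcal O(\mu,c)$ be the set of states for which some receiver $j$ and some cut $a$ satisfy

$$
\sum_k[c_k(m_k)-c_k(a_k)]>\int I_{P,\theta}\big(X;Y_j\,|\,s_a(X)\big)\,d\mu(P). \tag{9}
$$

Define $p^*(R)$ as the infimum of $w(\mathcal O(\mu,c))$ over admissible $\mu$ and over profiles with rates $R$.

**Theorem 3.** The infimum is attained, and for every $\varepsilon\in[0,1)$,

$$
\mathcal C(\varepsilon)=\{R\ge0:\ p^*(R)\le\varepsilon\}.
$$

*Proof.* The admissible measures form a weakly compact set, and both sides of (9) are continuous in $(\mu,c)$. Suppose that $(\mu_n,c_n)\to(\mu,c)$ and $\delta_n\to0$. Any $\theta\in\mathcal O(\mu,c)$ then satisfies (9) for $(\mu_n,c_n)$ with margin $\delta_n$, for all large $n$. Fatou's lemma gives

$$
w(\mathcal O(\mu,c))\le\liminf_n w\big(\mathcal O^{\delta_n}(\mu_n,c_n)\big), \tag{10}
$$

where the superscript means that $\delta_n$ is added to the right side of (9). Taking $\delta_n=0$ shows that the infimum is attained.

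*Converse.* Let $R\in\mathcal C(\varepsilon)$. Apply Theorem 2 with $\mathcal J=[J]$ and the rates $R_k^{(n)}=\min(R_k,n^{-1}\log N_k)$, which tend to $R_k$.

Some value of $V$ has conditional outage probability no larger than the average. Fixing this value yields an admissible $\mu_n$ and profiles $c_n$ with

$$
w\big(\mathcal O^{\delta_n}(\mu_n,c_n)\big)\le P_e+\delta_n,\qquad\delta_n=n^{-1/8}.
$$

Pass to a convergent subsequence. By (10), $p^*(R)\le\varepsilon$.

*Achievability.* Let $(\mu,c)$ attain $p^*(R)\le\varepsilon$, and fix $\delta>0$. Partition $\mathcal P$ into finitely many small cells. Move the mass of each cell to the product law whose marginals are the $\mu$-averages of the marginals over that cell. This preserves the costs.

Conditional mutual information is uniformly continuous in the input law and the channel. For small enough cells, the right side of (9) therefore changes by at most $\delta$, for all states at once. We obtain a strategy with constant $V$ whose $\delta$-outage sets lie in $\mathcal O(\mu,c)$.

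Theorem 1 now gives $(R-2\delta)^+/(1+\delta)\in\mathcal C(\varepsilon)$. Let $\delta\to0$ and diagonalize over the code sequences. ∎

For the MAC we have $L=1$, so the profiles are determined by $R$, and the cuts correspond to the nonempty sets of users. This answers the question of [4].

**Corollary 1.** For a $K$-user mixed MAC without transmit CSI, and for every $\varepsilon\in[0,1)$, we have $R\in\mathcal C(\varepsilon)$ if and only if some admissible $\mu$ satisfies

$$
w\Big\{\theta:\ \sum_{k\in A}R_k\le\int I_{P,\theta}(X_A;Y\,|\,X_{A^c})\,d\mu(P)\ \text{ for all }A\subseteq[K]\Big\}\ge1-\varepsilon.
$$

*Remark 2.* If there are $S<\infty$ states, Carathéodory's theorem shows that $\mu$ needs at most $S(2^K-1)+K+1$ atoms.

*Remark 3.* If there is only one state, $p^*$ takes only the values 0 and 1. Theorem 3 then gives a strong converse for the joint error probability of every channel satisfying (A1) and (A2), including the IC of [11]. For the MAC this recovers the strong converses of [4]–[6].

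### B. Error probabilities of the individual receivers

With several error constraints, we can no longer fix the best value of $V$, because different receivers may prefer different values.

**Theorem 4.** Let $R_k>0$ for all $k$. A code sequence with rates $R$ and $\limsup\mathbb P[\mathcal E_j]\le\varepsilon_j$ for all $j$ exists if and only if, for every $\delta>0$, some strategy with rates $R$ satisfies

$$
\mathbb P[(\Theta,V)\in\mathcal O_j^\delta]\le\varepsilon_j+\delta,\qquad j\in[J].
$$

*Proof.* For sufficiency, apply Theorem 1 with $2\delta<\min_kR_k$, let $\delta\to0$, and diagonalize.

For necessity, apply Theorem 2 with the rates $R^{(n)}$ defined in the proof of Theorem 3, and with each singleton $\mathcal J$. Raise the last value of each profile from $R_k^{(n)}$ to $R_k$. This increases every $\rho(a)$ by at most $\sum_k(R_k-R_k^{(n)})$, which tends to zero. For large $n$, the resulting strategy has the required property. ∎

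## V. The Slow-Fading Gaussian Interference Channel

We now turn to the channel

$$
y_j=h_{jj}x_j+h_{ij}x_i+z_j,\qquad\{i,j\}=\{1,2\},
$$

with i.i.d. $\mathcal{CN}(0,1)$ noise and codewords satisfying $\|x_k^n\|^2\le n$. Receiver $j$ wants message $j$. The gain vector $h$ is drawn once from an arbitrary law on $\mathbb C^4$, and only the receivers know it. Assumptions (A1) and (A2) fail here, but Lemma 1 still yields an approximation.

In this section, a *profile* is a nondecreasing sequence $c_k(0)=0,c_k(1),c_k(2),\dots$ in $[0,R_k]$. Let $m_j$ be the least integer $\ell\ge0$ with $|h_{ij}|^2\le4^\ell$, and put

$$
G_j(a,b)=1+4^{-a}|h_{jj}|^2+4^{-b}|h_{ij}|^2.
$$

We say that $h$ *supports* the profiles *with margin* $\Delta$ if

$$
R_j-c_j(a)+c_i(m_j)-c_i(b)\le\log G_j(a,b)+\Delta \tag{11}
$$

for $j=1,2$, all $a\ge0$ with $c_j(a)<R_j$, and all $0\le b\le m_j$. By (2), truncating both profiles by $\Delta'$ lowers the margin by $\Delta'$.

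Let $\mathcal G(\varepsilon)$ be the set of rate pairs that admit profiles supported with margin 0 with probability at least $1-\varepsilon$.

**Theorem 5.** For every fading law and every $\varepsilon\in[0,1)$,

$$
R\in\mathcal G(\varepsilon)\ \Rightarrow\ (R-1)^+\in\mathcal C(\varepsilon),
\qquad
R\in\mathcal C(\varepsilon)\ \Rightarrow\ (R-9)^+\in\mathcal G(\varepsilon).
$$

*Proof.* *Achievability.* Truncate the profiles by $1+\delta$, and choose $L$ with $\mathbb P[\max_jm_j\ge L]\le\delta$. Each transmitter uses a tree of $L$ additive Gaussian layers. Layer $\ell<L$ has power $3\cdot4^{-\ell}$ and rate $c_k'(\ell)-c_k'(\ell-1)$. Layer $L$ has power $4^{-(L-1)}$ and carries the remaining rate. The layers after the $a$th thus have total power $4^{-a}$.

If $m_j<L$, receiver $j$ uses joint typicality to decode its own layers together with the first $m_j$ interfering layers. It treats the other interfering layers as noise.

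Consider a wrong candidate that shares exactly $a<L$ of the receiver's own layers and $b$ interfering layers with the transmitted paths. Necessarily $c_j'(a)<R_j'$. The number of such candidates has exponent equal to the left side of (11), evaluated for the truncated profiles. The corresponding mutual information is

$$
\log\frac{G_j(a,b)}{1+4^{-m_j}|h_{ij}|^2}\ge\log G_j(a,b)-1.
$$

In every supported state, this exceeds the exponent by at least $\delta$. The slack also permits a small power reduction, so that the transmitted codewords meet their constraints with probability tending to one. Violating codewords are replaced by zero.

The union bound gives $\limsup P_e\le\varepsilon+\delta$. Let $\delta\to0$ and diagonalize.

*Converse.* Take a code sequence, define $R^{(n)}$ as before, and let $L=\lceil\log n\rceil$. For $1\le\ell\le L$, let $U_{k,\ell}$ list the dyadic squares of side $2^{-\ell}$ that contain the letters of codeword $k$. Let $U_{k,0}$ be constant, and let $U_{k,L+1}=M_k$.

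The codeword is within distance $2^{-\ell}\sqrt n$ of the centre of $U_{k,\ell}$. For $\ell=0$ we take the centre to be the origin and use the power constraint.

Lemma 1 gives profiles $V=(c_1,c_2)$ that take $2^{O(\log^2n)}$ values. Fix a value $v$ and a state $h$. Suppose that, for receiver 1 say, $m=m_1\le L$ and some $a\le L$ and $b\le m$ satisfy

$$
\rho\triangleq R_1^{(n)}-c_1(a)+c_2(m)-c_2(b)>\log G+9,\qquad G=G_1(a,b). \tag{12}
$$

We bound the probability that $V=v$, that $\|z_1^n\|^2\le2n$, and that receiver 1 decodes correctly. Three estimates are needed.

First, the Cauchy–Schwarz inequality shows that the output lies in a ball of squared radius $4nG$ whose centre is determined by $(U_{1,a},U_{2,b})$. This ball has volume $(4\pi nG)^n/n!\le(4\pi eG)^n$.

Second, by (4), each value of $(M_1,U_{2,m})$ compatible with $v$ has probability at most $4\cdot2^{-n\rho}$ times that of the corresponding value of $(U_{1,a},U_{2,b})$.

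Third, for a fixed output $y$, correct decoding determines $M_1$ and hence $x_1^n$. We claim that the conditional output densities, summed over all values $u$ of $U_{2,m}$, are at most

$$
\sum_u\ \sup_{x_2^n\in u}\ \pi^{-n}e^{-\|y-h_{11}x_1^n-h_{21}x_2^n\|^2}\le\pi^{-n}(3+2\sqrt\pi)^{2n}.
$$

For $m=0$ the sum has a single term, which is at most $\pi^{-n}$. For $m\ge1$, multiplication by $h_{21}$ maps the dyadic squares to a square grid of side $\lambda\in(1/2,1]$. The sum then factors over the $2n$ real coordinates of this grid. Each factor is at most $1+2\sum_{r\ge0}e^{-\lambda^2r^2}\le3+\sqrt\pi/\lambda$, which proves the claim.

Integrate over the ball and sum over $(U_{1,a},U_{2,b})$. Since $\log\big(4e(3+2\sqrt\pi)^2\big)<8.9$, the probability in question is at most

$$
4\cdot2^{-n\rho}\big(4e(3+2\sqrt\pi)^2G\big)^n\le4\cdot2^{-n/10}.
$$

This bound is uniform in $h$ and still vanishes after summation over $v$. Also, $\mathbb P[\|z_j^n\|^2>2n]\to0$. Hence the probability that $(h,V)$ satisfies (12), or its analogue for receiver 2, is at most $P_e+o(1)$.

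For each $n$, fix the best value of $V$ and extend its profiles by their values at $L$. Pass to a subsequence along which they converge pointwise.

A state that violates (11) with $\Delta=9$ for the limiting profiles satisfies (12), or its analogue, for all large $n$ in the subsequence. By Fatou's lemma, such states have probability at most $\varepsilon$. Truncation by 9 completes the proof. ∎

*Remark 4.* For finitely many states and $\varepsilon=0$, the one-bit result of [9] has a smaller gap. Theorem 5 covers every fading law and every $\varepsilon$, under the average error probability and with no restriction on the codes.

## VI. Suboptimal Bounds and Strategies

Both examples below use the same link. Its input consists of a band $\beta\in\{1,2\}$ and a bit. The receiver listens to one band. It obtains the bit if $\beta$ is that band, and an independent fair bit otherwise. The mutual information is at most the probability of choosing the right band, with equality for uniform bits.

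### A. Choosing the input separately in each state

Let two users have independent links of this kind to one receiver, with the two listening bands $(\theta_1,\theta_2)$ uniform on $\{1,2\}^2$. Each component has capacity region $[0,1]^2$. An outer bound that lets each component use its own input therefore gives $[0,1]^2$ for every $\varepsilon$.

With a common input and uniform bits, outage is avoided exactly when $R_k\le\mathbb P[\beta_k=\theta_k]$ for both users. A user with $R_k>1/2$ can serve only one of its two bands. Corollary 1 gives

$$
\mathcal C(\varepsilon)=
\begin{cases}
[0,\tfrac12]^2, & 0\le\varepsilon<\tfrac12,\\[2pt]
\big([0,1]\times[0,\tfrac12]\big)\cup\big([0,\tfrac12]\times[0,1]\big), & \tfrac12\le\varepsilon<\tfrac34,\\[2pt]
[0,1]^2, & \tfrac34\le\varepsilon<1.
\end{cases}
$$

In particular, the region need not be convex.

### B. Omitting the private randomization

Let one transmitter send a message at rate $R\in(1/2,1]$ to two receivers, where receiver $j$ always listens to band $j$. For every value of $V$ and every $\delta<R-1/2$, at least one receiver is in $\delta$-outage. A constant $V$ therefore leaves one receiver with outage probability 1.

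If instead $V$ selects the band, the outage probabilities can be any pair that sums to 1. By Theorem 4, $(\varepsilon_1,\varepsilon_2)$ is achievable exactly when $\varepsilon_1+\varepsilon_2\ge1$. Thus $V$ cannot be removed from Theorem 4. This is the effect found by Ahlswede and Wolfowitz [18] for compound channels under the average error criterion.

## VII. Conclusions

We determined the ε-capacity region of every finite-alphabet mixed MAC without CSI. It is the outage region of the best common time-shared input. For mixed interference networks satisfying (A1) and (A2), superposition coding with a channel-independent split is exactly optimal, under both joint and individual error constraints. For the slow-fading Gaussian IC, it is optimal to within 10 bits per user under the joint error constraint. Our results do not cover general discrete memoryless ICs, and we have not optimized either the constant 10 or the convergence rate $n^{-1/8}$.
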